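\documentclass[12pt, oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[a4paper,left=2.3cm,top=3cm,right=2.3cm,bottom=2.3cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=black}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand{\fol}{\mathcal{F}}
\newcommand{\gol}{\mathcal{G}}
\newcommand{\Mol}{\mathscr{C}}
\newcommand{\metric}{\mathrm{g}}
\newcommand{\hmetric}{\mathrm{h}}
\newcommand{\Gr}{\mathrm{Gr}\hspace{1pt}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\pr}{\mathrm{pr}}

\title[Molino sheaves via reflections]{Molino sheaves of infinitesimally polar foliations via reflections}
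\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Singular Riemannian foliations, infinitesimal polarity, strong Molino conjecture, geometric resolution, Weyl group}
\subjclass[2020]{Primary 53C12; Secondary 53C40, 57R30}

\begin{document}

\begin{abstract}
Caramello and Ribeiro dos Santos proved that the Molino sheaf of a complete infinitesimally polar singular Riemannian foliation has smooth horizontal representatives, and that it pulls back to the Molino sheaf of the geometric resolution. We give a simpler proof. A local section of the sheaf determines a Killing field on a ball in an infinitesimal section. This field is tangent to the mirrors of the Weyl group and is therefore invariant. Invariance identifies the two sheaves, and elliptic regularity then gives smoothness.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

P.~Molino showed that the leaf closures of a complete regular Riemannian foliation $\fol$ are the orbits of a locally constant sheaf $\Mol_\fol$ of transverse Killing fields \cite[Theorem~5.2]{molino}. When $\fol$ is singular, he constructed the sheaf on the regular locus and extended it to the singular leaves by continuity \cite[Lemma~6.5]{molino}. The \emph{strong Molino conjecture} asks for smooth vector fields representing its sections \cite[p.~215]{molino}. Its best known consequence, that the leaf closures again form a singular Riemannian foliation, is a theorem of M.~Alexandrino and M.~Radeschi \cite{arclosure}. The conjecture itself was proved for orbit-like foliations in \cite[Theorem~3.4]{caramello}.

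For an infinitesimally polar foliation, A.~Lytchak constructed a regular Riemannian foliation $\Gr\fol$ with the same transverse geometry, the \emph{geometric resolution} \cite{lytchak}. Alexandrino and Lytchak used it to treat the leaf closures of such foliations: they dualize Molino fields of the resolution and push the resulting basic one-forms down \cite[Theorem~3.6]{al}. Building on this idea, F.~Caramello and L.~Ribeiro dos Santos recently obtained the following result \cite[Theorem~A]{crs}. Our purpose is to give a simpler proof of it.

\begin{thmx}[Theorems~\ref{thm smooth} and~\ref{thm sheaves}]\label{thm main}
For a complete infinitesimally polar singular Riemannian foliation $(M,\fol,\metric)$, with geometric resolution $\rho\colon\Gr M\to M$, the following hold.
\begin{enumerate}[(i)]
\item Each section of $\Mol_\fol$ over an open set is represented there by exactly one smooth horizontal foliated vector field. In particular, $\Mol_\fol$ is smooth.
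\item The sheaves of Lie algebras $\rho^{-1}\Mol_\fol$ and $\Mol_{\Gr\fol}$ are canonically isomorphic.
\end{enumerate}
\end{thmx}

The proof in \cite{crs} first views the local quotients as Riemannian orbifolds \cite{lt}. The flow of a Molino section is extended to such a quotient by metric completion, shown to be smooth by the Alexandrino--Radeschi theorem on isometric flows \cite{arflows}, and lifted to an orbifold chart by G.~Schwarz's isotopy lifting theorem \cite{schwarzlifting}. The dual one-form is then brought to $M$ by the descent theorem \cite[Proposition~3.5]{al}. That theorem rests on the work of P.~Michor \cite{michor} and of Alexandrino and C.~Gorodski \cite{ag}, and through them on the structure of invariant forms of reflection groups and on Schwarz's theorem on smooth invariants. Finally, (ii) is deduced from (i) by lifting foliated flows to a conormal model of $\Gr M$.

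We use none of these tools. A small ball $D$ in an infinitesimal section is a transversal of $\Gr\fol$, on which the Molino sheaf of $\Gr\fol$ is constant. Hence a section of $\Mol_\fol$, read on one Weyl chamber, extends to a Killing field of the whole ball. The extension is tangent to the mirrors, and \emph{a Killing field tangent to the mirror of an isometric reflection is invariant under that reflection}. So the extension agrees with the given section on every chamber, which gives (ii). For (i) it remains to extend an invariant form smoothly from $D$ to a slice, and we do this by applying $\dif+\delta$ repeatedly. Apart from the resolution, which is part of the statement, the inputs are Molino's theory, the classical geometry of isoparametric submanifolds, and interior regularity for the Euclidean Laplacian.

Several ingredients have precedents. The passage to one-forms comes from \cite{al}, and the rigidity of Killing fields also enters the comparison of the sheaves in \cite{crs}. The extension statement, Proposition~\ref{prop extension}, is a local case of the results of \cite{michor,ag}, where the vanishing of normal contractions along mirrors is also observed (see the proof of \cite[Theorem~1.2]{ag}). Our proof of it adapts to forms the Laplacian method used for functions by J.~Dadok \cite{dadok} and for polynomials by C.-L.~Terng \cite{terng}; Alexandrino and Lytchak draw attention to Terng's method in \cite[Section~1]{al}.

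Section~\ref{section background} states the standard facts on which we rely. Section~\ref{section extension} contains the analytic step, and Section~\ref{section molino} contains the reflection argument and the proof of Theorem~\ref{thm main}.

\section{Background}\label{section background}

Let $(M,\fol,\metric)$ be a singular Riemannian foliation of codimension $q$ on a complete connected manifold. Thus the smooth vector fields tangent to the leaves span the tangent space of each leaf, and a geodesic that starts \emph{horizontal}, that is, normal to a leaf, stays horizontal. For an open set $O\subset M$, we call the components of the intersections of leaves with $O$ its \emph{plaques}, and write $O_\reg$ for the set of its points on leaves of maximal dimension. This set is dense in $O$, and it is connected if $O$ is, because the singular strata have codimension at least two. A vector field is \emph{foliated} if its local flow takes plaques into plaques. At regular points the \emph{transverse metric} $\metric^\intercal$ is the inner product of horizontal components.

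Fix $x\in M$, and let $V$ be the normal space of its leaf at $x$. The \emph{infinitesimal foliation} $\fol_x$ is the dilation-invariant singular Riemannian foliation of the Euclidean space $V$ obtained near $0$ by pulling $\fol$ back under $\exp_x$. Moving the slice with flows of leaf-tangent fields gives the usual local model; see \cite[Chapter~6]{molino} and \cite[Section~2]{abt}.
\begin{itemize}
\item[(L)] For all sufficiently small open balls $P\subset\fol(x)$ about $x$ and $B\subset V$ about $0$, there is a diffeomorphism from $P\times B$ onto a neighborhood $U$ of $x$ that equals $\exp_x$ on $\{x\}\times B$. The plaques of $U$ are the images of the products of $P$ with the leaves of $\fol_x$ in $B$. These sets $U$ form a neighborhood basis at $x$.
\end{itemize}

From now on $\fol$ is \emph{infinitesimally polar}: each $\fol_x$ has \emph{sections}, which are $q$-dimensional subspaces of $V$ meeting every leaf, always orthogonally. Every vector of $V$ lies in a section. The leaves of $\fol_x$ are then the parallel and focal submanifolds of a compact isoparametric submanifold \cite{alexandrino}, \cite[Section~4]{abt}. For a fixed section $S$, we need the following description \cite{terng}, \cite[Chapter~6]{pt}.
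\begin{itemize}
\item[(P1)] The singular points in $S$ form a finite union of distinct hyperplanes $\{\ell_i=0\}$, the \emph{mirrors}, where $\ell_i=\langle n_i,\cdot\rangle$ and $|n_i|=1$. Each mirror has a multiplicity $m_i\geq1$. The orthogonal reflections $w_i$ in the mirrors generate a finite group $W$, which permutes the mirrors and preserves their multiplicities. Every leaf meets $S$ in one $W$-orbit. Choose the signs so that $C=\{\ell_i>0\text{ for all }i\}$ is a chamber. Then every leaf meets $\overline C$ exactly once.
\item[(P2)] Let $L$ be the leaf through a point $c\in C$. Its normal bundle has trivial holonomy, so parallel transport gives linear isometries $\tau_y\colon S\to\nu_yL\subset V$, for $y\in L$. The map $\Psi(y,v)=\tau_yv$ takes $L\times\{v\}$ onto the leaf through $v$, and it restricts to a diffeomorphism $L\times C\to V_\reg$. The bundle $TL$ is an orthogonal sum of distributions $E_i$ of rank $m_i$, and on $E_i$ the differential of $\Psi(\cdot,v)$ is multiplication by $\ell_i(v)/\ell_i(c)$.
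\end{itemize}
If $x$ is regular, there are no mirrors and $C=S=V$.

Let $\pi\colon V\to\overline C$ send each point to the point of $\overline C$ on its leaf. It preserves norms, and it is continuous because $\Psi\colon L\times\overline C\to V$ is a proper surjection. By (P2), $\pi\colon V_\reg\to C$ is a Riemannian submersion, and the Euclidean volume form on $V_\reg\cong L\times C$ is
\begin{equation}\label{eq volume}
\pi^*(J\,\mathrm{vol}_S)\wedge\mu,\qquad J=\prod_i\ell_i^{m_i},
\end{equation}
where the closed form $\mu$ is a constant multiple of the pullback of the volume form of $L$.

The points of the \emph{geometric resolution} $\Gr M$ are the pairs $(x,S)$ with $S$ a section of $\fol_x$, and $\rho(x,S)=x$. Lytchak's construction has the following properties \cite[Theorem~1.1 and Section~4]{lytchak}.
\begin{itemize}
\item[(R1)] $\Gr M$ is a submanifold of the Grassmannian bundle of $TM$. It has a complete metric $\Gr\metric$ for which the preimages of the leaves of $\fol$ form a regular Riemannian foliation $\Gr\fol$.
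\item[(R2)] The open set $\rho^{-1}(M_\reg)$ is dense, and $\rho$ maps it diffeomorphically onto $M_\reg$.
\item[(R3)] At each point $(x,S)$, the differential $\dif\rho$ maps the horizontal space of $\Gr\fol$ isometrically onto $S$.
\end{itemize}
In particular, $\rho$ identifies the transverse metrics over $M_\reg$. Also, by (R2) and (R3),
\begin{equation}\label{eq limits}
\text{every horizontal vector of $M$ is a limit of horizontal vectors at regular points.}
\end{equation}

We turn to the Molino sheaf, first for a regular Riemannian foliation $\gol$. A \emph{transversal} $T$ is an embedded submanifold complementary to the leaves, with the metric induced by the transverse metric. A \emph{transverse field}, that is, a foliated field modulo leaf-tangent fields, restricts to a vector field on $T$ through the identification of $T_yT$ with the normal space of $\gol$ at $y$. A \emph{Molino field} on $T$ is a Killing field whose local flow belongs, locally and for small times, to the closure of the holonomy pseudogroup. We write $\mathfrak c(T)$ for the Lie algebra of these fields. The \emph{Molino sheaf} $\Mol_\gol$ consists of the local transverse fields that restrict to Molino fields on transversals; see \cite[Chapter~5]{molino} and \cite{salem}. We use three of its properties. The first two are immediate from this description, and the third is Molino's theorem \cite[Theorem~5.2]{molino}.
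\begin{itemize}
\item[(M1)] If the plaques of an open set $O$ are the fibers of a submersion and $T\subset O$ meets each of them exactly once, then restriction is an isomorphism $\Mol_\gol(O)\to\mathfrak c(T)$.
\item[(M2)] The flow of a Molino field keeps each point in its leaf closure. Molino fields are unaffected by restricting $\gol$ to an open union of leaves, and they are preserved by foliated diffeomorphisms that preserve the transverse metric.
\item[(M3)] If the ambient manifold is complete, then $\Mol_\gol$ is locally constant.
\end{itemize}

For the singular foliation $\fol$, the sheaf $\Mol_\fol$ is the locally constant extension to $M$ of the Molino sheaf of $\fol|_{M_\reg}$ \cite[Lemma~6.5]{molino}. Since connected open sets have connected regular parts,
\begin{equation}\label{eq sections}
\Mol_\fol(O)=\Mol_{\fol|_{M_\reg}}(O_\reg)\qquad\text{for every open }O\subset M.
\end{equation}
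A continuous vector field on $O$ \emph{represents} $s\in\Mol_\fol(O)$ if on $O_\reg$ it equals $s$ modulo vectors tangent to the leaves. No further condition is needed at singular points: by \eqref{eq limits}, the difference of two continuous representatives is tangent to the singular leaves as well. The sheaf is \emph{smooth} if its sections locally have smooth foliated representatives.

\section{Extending invariant forms from a section}\label{section extension}

This section takes place in the Euclidean space $V$, with the notation of (P1) and (P2). Let $B\subset V$ be an open ball about $0$, and put $D=B\cap S$.

\begin{prop}\label{prop extension}
If $\beta$ is a smooth $W$-invariant differential form on $D$, then the form $\pi^*\beta$ on $B_\reg$ extends smoothly to $B$.
\end{prop}

\begin{proof}
Write $\delta$ for the Euclidean codifferential, on $V$ or on $S$. By \eqref{eq volume}, the Hodge operators are related by $*\pi^*\beta=\pi^*(J{*}\beta)\wedge\mu$. Since $\mu$ is closed, we get $\delta\pi^*\beta=\pi^*\bigl(J^{-1}\delta(J\beta)\bigr)$. Hence, on $B_\reg$,
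\begin{equation}\label{eq radial}
(\dif+\delta)\pi^*\beta=\pi^*Q\beta,\qquad\text{where}\quad Q\beta=(\dif+\delta)\beta-\sum_i m_i\frac{\iota_{n_i}\beta}{\ell_i}.
\end{equation}

We claim that $Q\beta$ is again a smooth invariant form on $D$. The form $\gamma=\iota_{n_i}\beta$ satisfies $w_i^*\gamma=-\gamma$ and $\iota_{n_i}\gamma=0$. At a point of the $i$th mirror, the first identity shows that $\gamma$ vanishes on vectors tangent to the mirror, and the second then shows that $\gamma=0$. So the coefficients of $\gamma$ are smoothly divisible by $\ell_i$, and $Q\beta$ is smooth. It is invariant because the vector field $\sum_i m_in_i/\ell_i$ is invariant, by (P1).

We can therefore define $\omega_j=\pi^*Q^j\beta$ for all $j\geq0$. These forms are defined almost everywhere on $B$, and they are bounded on every smaller ball because $|\omega_j|=|Q^j\beta|\circ\pi$. By \eqref{eq radial},
\begin{equation}\label{eq chain}
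(\dif+\delta)\omega_j=\omega_{j+1}
\end{equation}
on $B_\reg$. Let us check that \eqref{eq chain} holds on all of $B$ in the sense of distributions. Take a smooth function $\theta\colon\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and set
\[\chi_t=\prod_i\theta\bigl((\ell_i\circ\pi)/t\bigr),\qquad t>0.\]
This function is smooth, vanishes near the singular set, and tends to $1$ on $B_\reg$ as $t\to0$. Its differential has size $O(1/t)$ and vanishes unless $\ell_i\circ\pi\leq2t$ for some $i$. By \eqref{eq volume} that part of $B$ has volume $O(t^2)$, since it lies over finitely many slabs of width $2t$ on which $J=O(t)$. Thus $\dif\chi_t\to0$ in $L^1(B)$. Letting $t\to0$ in
\[(\dif+\delta)(\chi_t\omega_j)=\chi_t\omega_{j+1}+\dif\chi_t\wedge\omega_j-\iota_{\nabla\chi_t}\omega_j\]
proves the distributional identity.

The operator $\Delta=(\dif+\delta)^2$ acts on each coefficient as the scalar Laplacian, and $\Delta^j\omega_0=\omega_{2j}$ belongs to $L^2_{\mathrm{loc}}(B)$ for every $j$. Interior elliptic regularity \cite[Chapter~6]{folland} gives $\omega_0\in H^{2j}_{\mathrm{loc}}(B)$ for every $j$. By the Sobolev embedding theorem, $\omega_0$ agrees almost everywhere with a smooth form on $B$. The two agree throughout $B_\reg$, where both are continuous.
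\end{proof}

\section{Molino fields and the Weyl group}\label{section molino}

Fix $z=(x,S)\in\Gr M$ and a neighborhood $U\cong P\times B$ of $x$ as in (L). Put
\[D=B\cap S,\qquad D_\reg=D\cap V_\reg,\qquad D^+=D\cap C,\qquad r=\pi\circ\pr_B\colon U\longrightarrow D\cap\overline C.\]
The map $r$ is continuous, its fibers are the plaques of $U$, and $r\circ\exp_x=\pi$ on $D$. It restricts to a submersion of $U_\reg=r^{-1}(D^+)$ onto $D^+$. In particular, $\exp_x$ embeds $D_\reg$ as a transversal of $\fol|_{M_\reg}$. In the resolution this transversal continues across the mirrors.

\begin{lemma}\label{lemma transversal}
If $B$ is small enough, there is an embedding $\sigma\colon D\to\Gr M$ onto a transversal of $\Gr\fol$ with $\sigma(0)=z$ and $\rho\circ\sigma=\exp_x|_D$. The induced metric $\hmetric=\sigma^*(\Gr\metric)^\intercal$ is $W$-invariant, and $r\colon U_\reg\to(D^+,\hmetric)$ is a Riemannian submersion.
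\end{lemma}

\begin{proof}
Let $H$ be the horizontal bundle of $\Gr\fol$. Over $M_\reg$, the horizontal geodesics of both foliations are the horizontal lifts of the geodesics of the same local quotients, so they correspond under $\rho$ by (R3). The map $\dif\rho\colon H\to TM$ therefore relates the two geodesic vector fields on a dense set, and hence everywhere. For $v\in D$, let $\tilde v\in H_z$ be the vector with $\dif\rho(\tilde v)=v$, and set $\sigma(v)=\exp_z\tilde v$. Then $\rho(\sigma(v))=\exp_xv$. Since $\dif\sigma_0$ is an isomorphism onto $H_z$, the map $\sigma$ embeds a small ball as a transversal.

Let $\hmetric'$ be the metric on $D^+$ with $r^*\hmetric'=\metric^\intercal$. On $D_\reg$ we have $\hmetric=\exp_x^*\metric^\intercal=\pi^*\hmetric'$. So $\hmetric=\hmetric'$ on $D^+$. Since $\pi\circ w=\pi$ for $w\in W$, the metric $\hmetric$ is invariant on $D_\reg$, and by continuity on $D$.
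\end{proof}

We take $B$ as in the lemma and regard $D$ as a transversal of $\Gr\fol$. By (R2) and (M2), the Molino fields on open subsets of $D_\reg$ are the same for $\fol|_{M_\reg}$ and for $\Gr\fol$. The next proposition is the main step.

\begin{prop}\label{prop reflection}
For every $s\in\Mol_\fol(U)$, the restriction of $s$ to $D_\reg$ extends to a Molino field $Y_s$ of $\Gr\fol$ on $D$. The field $Y_s$ is $W$-invariant, and its local flow preserves $D^+$. The map $s\mapsto Y_s$ is an isomorphism of Lie algebras $\Mol_\fol(U)\to\mathfrak c(D)$.
\end{prop}

\begin{proof}
Both restriction maps in
\[\Mol_\fol(U)\longrightarrow\mathfrak c(D^+)\longleftarrow\mathfrak c(D)\]
are isomorphisms. For the first, use \eqref{eq sections} and apply (M1) to $r\colon U_\reg\to D^+$. For the second, use (M3): a locally constant sheaf on the ball $D$ is constant, and $D^+$ is nonempty and connected. Let $Y=Y_s$ be the element of $\mathfrak c(D)$ that agrees with $s$ on $D^+$.

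The complement of $\rho^{-1}(M_\reg)$ is a closed union of leaves, and it meets $D$ in the union of the mirrors. By (M2), the local flow of $Y$ preserves this union. Hence it preserves $D^+$, and $Y$ is tangent to each mirror at the points that lie on no other mirror. By continuity, $Y$ is tangent to each mirror everywhere.

By Lemma~\ref{lemma transversal}, each $w_i$ is an isometry of $\hmetric$, so $Z=(w_i)_*Y-Y$ is a Killing field. It vanishes along the $i$th mirror, because $w_i$ fixes the vectors tangent to that mirror. At a point of the mirror, the skew-symmetric endomorphism $\nabla Z$ thus vanishes on a hyperplane, and so it is zero. A Killing field on a connected manifold is determined by its value and covariant derivative at one point. Hence $Z=0$, and $Y$ is $W$-invariant.

The restriction of $s$ to $D_\reg$ is also $W$-invariant, since $s$ projects under $r$ and $r\circ\exp_x=\pi$ is unchanged by $W$. It agrees with $Y$ on $D^+$, and therefore on $W\cdot D^+=D_\reg$.
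\end{proof}

Combining the two propositions gives the first half of Theorem~\ref{thm main}.

\begin{thm}[Smoothness of the Molino sheaf]\label{thm smooth}
Let $O\subset M$ be open. Every $s\in\Mol_\fol(O)$ has a unique smooth horizontal representative $X_s$ on $O$. This field is foliated, and it is transverse Killing on every stratum.
\end{thm}

\begin{proof}
Two horizontal representatives coincide on the dense set $O_\reg$. This gives uniqueness and allows local representatives to be glued, so we may assume that $O=U$ is as above.

The one-form $\beta=\hmetric(Y_s,\cdot)$ on $D$ is smooth and $W$-invariant. By Proposition~\ref{prop extension}, the form $r^*\beta=\pr_B^*\pi^*\beta$ extends from $U_\reg$ to a smooth one-form $\alpha$ on $U$. Define $X_s$ by $\metric(X_s,\cdot)=\alpha$. On $U_\reg$ it is the horizontal lift of $Y_s$ under the Riemannian submersion $r$, so it represents $s$. By density, $\alpha$ annihilates every smooth leaf-tangent field on all of $U$. Thus $X_s$ is horizontal everywhere.

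Let $\phi_t$ and $\psi_t$ be the local flows of $X_s$ and $Y_s$. Near any point of $U$ and for small $t$, we claim that
\[r\circ\phi_t=\psi_t\circ r.\]
Along a trajectory of $X_s$ that starts at a regular point, this holds for as long as the trajectory stays in $U_\reg=r^{-1}(D^+)$. The trajectory cannot leave that set, because $r$ is continuous and $\psi_t$ preserves $D^+$. The identity then extends to singular initial points by continuity. As the fibers of $r$ are the plaques, $X_s$ is foliated. In particular it is tangent to the strata.

Finally, a foliated field $X$ is transverse Killing on a stratum exactly when $(\mathcal L_X\metric)(v,v)=0$ for the horizontal vectors $v$ tangent to that stratum. For $X_s$ this holds at regular points, and by \eqref{eq limits} it holds for all horizontal vectors.
\end{proof}

The second half needs only Proposition~\ref{prop reflection}.

\begin{thm}[Comparison with the resolution]\label{thm sheaves}
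The identification of $\rho^{-1}\Mol_\fol$ with $\Mol_{\Gr\fol}$ induced by $\rho$ over $M_\reg$ extends uniquely to an isomorphism of sheaves of Lie algebras on $\Gr M$.
\end{thm}

\begin{proof}
Let $s\in\Mol_\fol(O)$, and let $\rho^*s$ be the corresponding section of $\Mol_{\Gr\fol}$ over $\rho^{-1}(O_\reg)$. Given $z\in\rho^{-1}(O)$, choose $U\subset O$ and $D$ as above. Take a foliation chart $N\subset\rho^{-1}(U)$ about $z$ whose plaques are parametrized by a neighborhood of $0$ in $D$. By (M1), the field $Y_s$ defines a section of $\Mol_{\Gr\fol}$ over $N$. This section and $\rho^*s$ agree on $D_\reg$ near $0$, by Proposition~\ref{prop reflection}. Hence they agree on every plaque of $N$ that lies over $M_\reg$.

So $\rho^*s$ extends to a neighborhood of each point of $\rho^{-1}(O)$. By density these extensions are unique, and they glue to a section $s^{\Gr}\in\Mol_{\Gr\fol}(\rho^{-1}(O))$. For the same reason, $s\mapsto s^{\Gr}$ is linear, preserves brackets and commutes with restrictions. It thus defines a morphism $\rho^{-1}\Mol_\fol\to\Mol_{\Gr\fol}$, the only one extending the identification over $M_\reg$.

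On the stalk at $z$, this morphism is the direct limit, as $U$ shrinks, of the maps
\[\Mol_\fol(U)\longrightarrow\mathfrak c(D)\longrightarrow(\Mol_{\Gr\fol})_z.\]
The first arrow is an isomorphism by Proposition~\ref{prop reflection}, and the second by (M1) and (M3). The morphism is therefore an isomorphism.
\end{proof}

By (R3) and density, the horizontal representative of $s^{\Gr}$ is $\rho$-related to $X_s$. Our isomorphism is thus the one given by lifting vector fields in \cite{crs}, and it can be used without change in the applications obtained there.

\end{document}
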